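\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\D}{{\mathbf D}^b}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

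\begin{document}

\title{Calabi-Yau categories and twisted abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Calabi-Yau components of derived categories of smooth complex
projective varieties through the action of their first Hochschild
cohomology group. No stability condition or moduli space of objects is
assumed to exist. We prove that:
\begin{enumerate}
\item[--] the Hochschild homology of a connected component of this kind
is a module over a non-degenerate Clifford algebra, generated by $HH^1$
and its complex conjugate;
\item[--] in dimension $n$, the component is the derived category of a
twisted abelian variety exactly when some non-zero Hodge class is killed
by $n$ independent elements of $HH^1$; and
\item[--] in dimension two, if $HH_1\neq 0$, this happens exactly when
there is a non-zero Hodge class of Mukai square zero.
\end{enumerate}
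\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a smooth complex projective variety. In this paper a
\emph{Calabi-Yau category of dimension $n\geq 1$} is an admissible
subcategory $\cA\subset\D(X)$ such that:
\begin{itemize}
\item[--] the Serre functor of $\cA$ is isomorphic, as a dg functor, to
the shift $[n]$;
\item[--] $\cA$ is connected, that is, $HH^0(\cA)=\C$ and $HH^i(\cA)=0$
for $i<0$.
\end{itemize}
See~\cite{KuzCY} for examples and~\cite{Per} for the case $n=2$. The
Hochschild homology of $\cA$ is a direct summand of $H^*(X,\C)$ which
is defined over $\Q$. We call the rational elements of $HH_0(\cA)$
\emph{Hodge classes}.

\subsection{}
\label{subsec:problem}
A basic problem is to tell from these linear data whether $\cA$ is the
derived category of a variety, possibly twisted by a Brauer class. The
model result concerns the Kuznetsov component of a cubic fourfold. By
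work of Addington and Thomas~\cite{AT}, Huybrechts~\cite{Huy}, and
Bayer, Lahoz, Macr\`\i, Nuer, Perry and Stellari~\cite{BLM}, it is the
derived category of a twisted K3 surface if and only if it has a
non-zero Hodge class $v$ with $\langle v,v\rangle=0$.

The surface is obtained as a moduli space of stable objects of class
$v$. The argument needs a stability condition, and a deformation to a
category already known to come from a surface. Neither is available
for a general Calabi-Yau category of dimension two. There it is not
even clear that $v$ is algebraic, or that any non-zero object has
vanishing negative self-extensions.

\subsection{}
We solve the problem for abelian varieties, in every dimension.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{thm:main}.}
{\em A Calabi-Yau category $\cA$ of dimension $n$ is equivalent to
$\D(A,\alpha)$, for an abelian variety $A$ and a class
$\alpha\in\Br(A)$, if and only if some non-zero Hodge class is
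annihilated by an $n$-dimensional subspace of $HH^1(\cA)$.}
\vspace{2mm}

In dimension two this gives the criterion of~(\ref{subsec:problem}) for
all categories with odd Hochschild homology.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{thm:two}.}
{\em Let $\cA$ be a Calabi-Yau category of dimension two with
$HH_1(\cA)\neq0$. Then $\cA$ is the derived category of a twisted
abelian surface if and only if it has a non-zero Hodge class $v$ with
$\langle v,v\rangle=0$.}
\vspace{2mm}

The dimensions of the Hochschild groups are not prescribed in either
statement. They are controlled by the following result.

\vspace{2mm}
\noindent
{\bf Corollary~\ref{cor:free}.}
{\em For a Calabi-Yau category $\cA$ of dimension $n$, the ring
$HH^*(\cA)$ is a free module over $\bigwedge^*HH^1(\cA)$. In particular
$\dim HH^1(\cA)\leq 2n$.}

\subsection{}
Theorem~\ref{thm:two} settles only one half of the problem in dimension
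two. We prove nothing about categories of K3 type, for which $HH_1=0$.
Also, in the absence of an isotropic Hodge class, we do not exclude two
small values of $\dim HH_1$ which do not occur for abelian surfaces;
see~(\ref{subsec:open}).

\subsection{}
The proof reverses the usual theory of abelian varieties. Polishchuk
\cite{PolBi,PolLI} attaches twisted derived categories and
distinguished objects to Lagrangian subvarieties of a symplectic
abelian variety such as $A\times\hat A$. Golyshev, Lunts and
Orlov~\cite{GLO} describe $H^*(A)$ as the corresponding spinor module.
We show that the identity component of the autoequivalence group of
$\cA$ always carries a structure of this kind, up to isogeny. We then
average over a Lagrangian subvariety, and split an object behaving like
a skyscraper sheaf off the resulting functor.

Two further ideas are borrowed. Pairing a Hochschild operator with its
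complex conjugate is used by Abuaf~\cite{Abu} to study derived
invariance of Hodge numbers. Proposition~\ref{prop:gen} is an instance
of the generation criterion of Abouzaid~\cite{Abo} and
Ganatra~\cite{Gan}.

\subsection{}
Section~\ref{sec:prel} collects the results that we quote. The Clifford
action is constructed in Section~\ref{sec:cliff}, and the main theorem
is proved in Section~\ref{sec:main}. Section~\ref{sec:two} treats
dimension two and ends with the cases left open.

\vspace{1.5mm}
\noindent
\textbf{Conventions.} We work over $\C$. Categories carry their natural
dg enhancements, and functors are derived and given by kernels. We
write $\Hom^*$ for $\bigoplus_i\Ext^i$, and $\Phi^L$, $\Phi^R$ for the
adjoints of $\Phi$. The \emph{width} of a non-zero finite-dimensional
graded vector space is the difference between its highest and lowest
degrees. Throughout, $\cA\subset\D(X)$ is a Calabi-Yau category of
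dimension $n$, and $b=\dim HH^1(\cA)$.

\section{Preliminaries}
\label{sec:prel}

This section fixes notation for families of functors and for their
action on cohomology. None of the material is new.

\subsection{}
\label{subsec:kernels}
The category $\cA$ is smooth and proper. Let
$\cE\simeq\cA^{\mathrm{op}}\otimes\cA$ be its category of endofunctors.
Composing with the inclusion of $\cA$ and with its right adjoint
identifies $\cE$ with an admissible subcategory of $\D(X\times X)$. We
denote composition in $\cE$ by juxtaposition and the identity functor
by $I$, so that $HH^*(\cA)=\Hom^*(I,I)$. For a smooth variety $T$ there
are base-changed categories $\cA_T\subset\D(T\times X)$ and
$\cE_T\subset\D(T\times X\times X)$. See~\cite{KuzHH,KuzBC}.

By the K\"unneth formula, $\cE$ is a Calabi-Yau category of dimension
$2n$. Serre duality in $\cE$ shows that the product
\begin{equation}
\label{eq:frob}
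HH^j(\cA)\times HH^{2n-j}(\cA)\to HH^{2n}(\cA)\cong\C
\end{equation}
is a perfect pairing.

\subsection{}
\label{subsec:ks}
For $T$ projective, the categories $\cA$, $\cA_T$ and $\cE$ have the
Krull-Schmidt property. If $F$ is indecomposable, the
finite-dimensional algebra $\Hom^*(F,F)$ is local with residue field
$\C$. A tensor product of two such algebras is local, so an external
product of indecomposable objects is indecomposable. This applies to
$\cO_T\boxtimes F\in\cA_T$, and to
\[ [D,F]=\Hom^*(D,-)\otimes F\in\cE, \]
when $D,F\in\cA$ are indecomposable.

\subsection{}
\label{subsec:hh}
We use the description of Hochschild homology in~\cite{CW}. For a
smooth and proper category with Serre functor $S$ one has
$HH_k=\Hom(S^{-1}[k],\Id)$. A functor $\Phi$ sends $x\in HH_k$ to a
composition
\begin{equation}
\label{eq:push}
\Phi_*x:\ S^{-1}[k]\longrightarrow\Phi S^{-1}\Phi^R[k]
\stackrel{x}{\longrightarrow}\Phi\Phi^R\longrightarrow\Id.
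\end{equation}
Applying $e\in\Ext^j(\Phi,\Phi)$ to the factor $\Phi$ before the last
arrow defines a map $(\Phi,e)_*$ which lowers degree by $j$. Like the
maps $\Phi_*$, these are compatible with composition of functors, up to
Koszul signs. For $\Phi=\Id$ they give the action of $HH^*$ on $HH_*$.

In particular, $HH_*(\cA)$ is a free $HH^*(\cA)$-module of rank one,
generated by an isomorphism $\Omega\in HH_n(\cA)$.

\subsection{}
\label{subsec:hkr}
The Hochschild-Kostant-Rosenberg isomorphism, multiplied by
$\sqrt{\td_X}$, identifies $HH_k(X)$ with
$\bigoplus_{p-q=k}H^{p,q}(X)$. It takes the map $\Phi_*$ of an integral
functor to the correspondence given by the Mukai vector of the
kernel~\cite[Theorem~1.2]{MS}. Hence $HH_*(\cA)$ is identified with the
image
\[ H=\bigoplus_kH_k\subset H^*(X,\C) \]
of the idempotent $I_*$. It is defined over $\Q$, and complex
conjugation exchanges $H_k$ and $H_{-k}$.

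A vector field $\xi$ on a smooth projective variety $T$ gives a class
in $HH^1(T)$, which is the contraction of $\xi$ with the universal
Atiyah class~\cite[Proposition~4.4]{Cal}. If $T$ is an abelian variety,
this class acts on $HH_*(T)$ by contraction of
forms~\cite[Theorem~1.4]{CRV}.

\subsection{}
\label{subsec:mukai}
The Mukai pairing on $H^*(X,\C)$ is
\[ \langle x,y\rangle=\int_X\tau(x)\,y\,e^{c_1(X)/2}, \]
where $\tau$ is multiplication by $(\sqrt{-1})^j$ on $H^j(X,\C)$.
Adjoint integral functors induce adjoint maps for this
pairing~\cite[Proposition~3.2]{Cal}. As an endofunctor of $\D(X)$, the
projector $I$ has a left adjoint which is the identity on $\cA$.
Therefore $\langle x,y\rangle=\langle x,I_*y\rangle$ for $x\in H$, and
the pairing is non-degenerate on $H$. It pairs $H_k$ with $H_{-k}$.

On even classes the pairing is defined over $\Q$, and the formula gives
$\langle x,y\rangle=\langle y,S_{X*}x\rangle$. The Serre functor of
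$\cA$ is the restriction of $IS_X$. Thus the pairing is
$(-1)^n$-symmetric on the even part $H_{\mathrm{ev}}$ of $H$.

\subsection{}
\label{subsec:kappa}
Let $T$ be smooth, projective and connected, and let $\cK\in\cE_T$ have
fiber $\cK_0\cong I$ at a point $0\in T$. The $T$-linear endofunctor of
$\cA_T$ defined by $\cK$ acts on $H^*(T)\otimes H$ through the class
$\ch(\cK)\sqrt{\td_{X\times X}}$. We regard this action as an even,
rational element
\[ \kappa=1+\sum_i\theta_i\otimes\rho_i+\cdots
\ \in\ H^*(T)\otimes\End(H) \]
of the tensor product of superalgebras. Here the $\theta_i$ form a
basis of $H^1(T,\Q)$, and the omitted terms have degree at least two on
$T$. The formation of $\kappa$ commutes with pull-back in $T$ and with
composition. Tensoring $\cK$ by a line bundle $L$ on $T$ multiplies
$\kappa$ by $e^{c_1(L)}$. For $a\in H_1(T,\C)$ put
\[ \rho(a)=\sum_i\theta_i(a)\rho_i\in\End(H). \]

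\subsection{}
\label{subsec:group}
On a smooth projective variety, the complexes $F$ with $\Hom(F,F)=\C$
and $\Ext^{<0}(F,F)=0$ form a $\GG_m$-gerbe over an algebraic space
locally of finite type~\cite{Ina,Lie}. Two families with the same map
to this space differ by a line bundle on the base.

Since $\cA$ is connected, the invertible objects of $\cE$ form an open
subspace of this space for $X\times X$. It is a group, with tangent
space $HH^1(\cA)$ at $I$; see~\cite{TV}, and~\cite{Rou} for
$\cA=\D(X)$. In characteristic zero it is smooth. Its identity
component $G$ is thus a connected algebraic group of dimension $b$.

\section{The Clifford action on Hochschild homology}
\label{sec:cliff}

We show that $G$ is an abelian variety, and that its first homology
acts on $H$ through a non-degenerate Clifford algebra.

\subsection{}
The first step compares the operators $\rho(a)$ with the action of
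Hochschild cohomology.

\begin{lemma}
\label{lem:ks}
In the situation of~(\ref{subsec:kappa}), let $\xi$ be a vector field
on $T$, and let $e\in HH^1(\cA)$ be the Kodaira-Spencer class of $\cK$
at $0$ in the direction $\xi$.
\begin{enumerate}
\item If $T=\PP^1$, then $e=0$.
\item If $T$ is an abelian variety, regard $\xi$ as the element of
$H_1(T,\C)$ which evaluates holomorphic one-forms on $\xi$ and kills
$H^{0,1}(T)$. Then on each $H_k$ the action of $e$ equals $\rho(\xi)$,
up to a universal non-zero factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi:\cA\to\cA_T$ send $E$ to $\cK(\cO_T\boxtimes E)$, and let
$r:\cA_T\to\cA$ be restriction to $0$, so that $r\Psi\cong I$.
Inserting $\xi\otimes1\in HH^1(\cA_T)$ between $r$ and $\Psi$ gives an
element of $\Ext^1(I,I)$. By~(\ref{subsec:hkr}) it is the Atiyah class
of $\cK$, contracted with $\xi$ and restricted to $0$. This is $\pm e$.
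By~(\ref{subsec:hh}),
\[ e\cdot x=\pm\,r_*\bigl((\xi\otimes1)\cdot\Psi_*x\bigr). \]
If $T=\PP^1$, then $HH_*(T)$ lies in degree zero, so $\xi$ acts
trivially on it. Then $e\cdot\Omega=0$, and so $e=0$. If $T$ is an
abelian variety, then $\Psi_*x=\kappa(1\otimes x)$, the class $\xi$
acts by contraction, and $r_*$ takes the component in $H^0(T)$. The
result is $\rho(\xi)x$, up to signs and the powers of $2\pi\sqrt{-1}$
which compare Hodge and Betti classes.
\end{proof}

\begin{proposition}
The group $G$ is an abelian variety.
\end{proposition}

\begin{proof}
Otherwise, by Chevalley's structure theorem, $G$ contains a subgroup
$U$ isomorphic to $\GG_a$ or $\GG_m$. Since $\Br(U)=0$, there is a
universal family on $U$. Extend it to an object of
$\D(\PP^1\times X\times X)$ and compose with $I$ on both sides. This
gives an extension in $\cE_{\PP^1}$. A non-zero invariant vector field
on $U$ extends to $\PP^1$, and its Kodaira-Spencer class is non-zero.
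This contradicts Lemma~\ref{lem:ks}.
\end{proof}

\subsection{}
\label{subsec:biext}
A Brauer class of order $N$ on $G$ lifts to $H^2(G,\mu_N)$, so it is
killed by pull-back under multiplication by $N$. Hence there is an
isogeny $T\to G$ with a universal family $\cK\in\cE_T$. There are line
bundles $\cB$ and $\cC$ on $T\times T$ with
\begin{equation}
\label{eq:mult}
\cK_s\cK_t\cong\cK_{s+t}\otimes\cB_{s,t},\qquad
\cK_s\cK_t\cong\cK_t\cK_s\otimes\cC_{s,t},\qquad
\cC_{s,t}=\cB_{s,t}\otimes\cB_{t,s}^{-1}.
\end{equation}
Here and below, formulas with variable points denote isomorphisms of
families. Both bundles are trivial on $T\times0$ and $0\times T$. By
the theorem of the cube they are multiplicative in each variable. They
correspond to homomorphisms $T\to\hat T$, and so are determined by
their first Chern classes.

Put $V=H_1(T,\Q)=H_1(G,\Q)$, and write $V_\C=W\oplus\overline W$, where
$W$ is the annihilator of $H^{0,1}(T)$. By Lemma~\ref{lem:ks} we may
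identify $W$ with $HH^1(\cA)$ acting on $H$. Thus $\rho(W)$ maps $H_k$
to $H_{k-1}$, and $\rho(\overline W)$ maps $H_k$ to $H_{k+1}$.

\begin{theorem}
\label{thm:cliff}
There is a symmetric bilinear form $q$ on $V$ such that
\[ \rho(a)\rho(a')+\rho(a')\rho(a)=q(a,a')\Id_H. \]
It equals $-c_1(\cC)\in H^1(T)\otimes H^1(T)$, and it is
non-degenerate.
\end{theorem}

\begin{proof}
Let $m$ be the addition of $T$, and denote pull-backs from the two
factors of $T\times T$ by primes. By~\eqref{eq:mult},
\begin{equation}
\label{eq:kappa}
\kappa'\kappa''=m^*\kappa\cdot e^{c_1(\cB)}.
\end{equation}
Write $c_1(\cB)=\sum\beta_{ij}\theta_i'\theta_j''$ and compare the
coefficients of $\theta_i'\theta_j''$. On the left we get
$-\rho_i\rho_j$. On the right we get $\beta_{ij}$, plus a term from the
degree two part of $\kappa$ which is antisymmetric in $i,j$. Hence
\[ \rho_i\rho_j+\rho_j\rho_i=-(\beta_{ij}+\beta_{ji}). \]
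Since $c_1(\cC)=\sum(\beta_{ij}+\beta_{ji})\theta_i'\theta_j''$, only
non-degeneracy remains.

The subspaces $W$ and $\overline W$ are isotropic for reasons of
degree. It suffices to show that if $\xi\in W$ and
$q(\bar\xi,W)=0$, then $\xi=0$. The operator $\rho(\bar\xi)$ kills
$\Omega$, because $H_{n+1}\cong HH^{-1}(\cA)=0$. It anticommutes with
$\rho(W)$, so it kills $\rho(W)\Omega=H_{n-1}$. After complex
conjugation, $\rho(\xi)$ kills $H_{1-n}=HH^{2n-1}(\cA)\cdot\Omega$.
Thus $\xi\cdot HH^{2n-1}(\cA)=0$, and $\xi=0$ by~\eqref{eq:frob}.
\end{proof}

We call an abelian subvariety $B\subset G$ \emph{isotropic} if $q$
vanishes on $H_1(B,\Q)$. It then has dimension at most $b/2$. The
computation above applies to any homomorphism from an abelian variety
to $G$ which is given by a family. If the bundle $\cB$ of that family
is symmetric, the image is isotropic.

\begin{corollary}
\label{cor:free}
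The ring $HH^*(\cA)$ is a free module over $\bigwedge^*HH^1(\cA)$. In
particular $b\leq2n$.
\end{corollary}

\begin{proof}
The Clifford algebra of $V_\C$ is the matrix algebra
$\End(\bigwedge^*W)$. Therefore $H\cong\bigwedge^*W\otimes H'$, where
$H'$ is the graded subspace killed by $\rho(\overline W)$. Now use
$H=HH^*(\cA)\cdot\Omega$. The bound holds because $HH^j(\cA)=0$ for
$j>2n$.
\end{proof}

\subsection{}
We record two more properties of $\kappa$.

\begin{lemma}
\label{lem:top}
Let $U\subset V_\C$ be a subspace such that $c_1(\cB)$ vanishes on
$U\otimes U$, and let $a_1,\dots,a_k$ be a basis of $U$. Then the value
of $\kappa$ on $a_1\wedge\dots\wedge a_k\in H_k(T,\C)$ is non-zero.
\end{lemma}

\begin{proof}
Apply the map of Hopf algebras
$H^*(T)=\bigwedge^*V_\C^*\to\bigwedge^*U^*$ to~\eqref{eq:kappa}. The
factor $e^{c_1(\cB)}$ becomes $1$. Iterate the resulting identity to
$k$ factors, and take the part of degree one in each. The required
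value is then $\pm\rho(a_1)\cdots\rho(a_k)$. This is non-zero, because
the Clifford algebra is simple and so acts faithfully on $H$.
\end{proof}

\begin{lemma}
\label{lem:adj}
For $a\in V_\C$ and $x,y\in H$ of pure parity,
\[ \langle\rho(a)x,y\rangle=c\,\langle x,\rho(a)y\rangle, \]
where $c\neq0$ depends only on the parities. The Mukai pairing on
$H_{\mathrm{ev}}$ is invariant under the spin group of $V_\C$.
\end{lemma}

\begin{proof}
The family $\cK$ defines an autoequivalence of $\cA_T$. By the
adjointness in~(\ref{subsec:mukai}), applied on $T\times X$, the
operator $\kappa$ is an isometry of $H^*(T)\otimes H$. Let
$u\in H^{2b-1}(T,\C)$ be Poincar\'e dual to $a$. Then
\[ \langle\kappa(1\otimes x),\kappa(u\otimes y)\rangle
=\langle1\otimes x,u\otimes y\rangle=0. \]
Just two terms on the left have degree $2b$ on $T$, and they give the
first assertion.

It follows that
$\langle\rho(a)\rho(a')x,y\rangle=c'\langle x,\rho(a')\rho(a)y\rangle$
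for even $x,y$, with a constant $c'$. Taking $a=a'$ with $q(a,a)\neq0$
gives $c'=1$. So the commutators $[\rho(a),\rho(a')]$, which span the
Lie algebra of the spin group, are skew-adjoint.
\end{proof}

\section{The main theorem}
\label{sec:main}

In this section we construct a point-like object of $\cA$ from an
isotropic subvariety of dimension $n$. The abelian variety will be its
orbit under $G$.

\subsection{}
We begin by showing that if $G$ is as large as possible, then every
endofunctor of $\cA$ can be built from it. Define
\[ \Phi:\D(T)\to\cE,\qquad\Phi(M)=\RG(T,M\otimes\cK), \]
where $\RG(T,-)$ is push-forward along the factor $T$.

\begin{proposition}
\label{prop:gen}
If $b=2n$, every object of $\cE$ is a direct summand of $\Phi(M)$ for
some $M\in\D(T)$.
\end{proposition}

\begin{proof}
Let $\omega$ be a generator of $HH_{2n}(T)=H^{2n,0}(T)$. The class
$\Phi_*\omega$, viewed in $H^*(X\times X,\C)$, acts on $H$ as
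$\pm\int_T\omega\kappa$. This is a non-zero multiple of the value of
$\kappa$ on a generator of $\bigwedge^{2n}\overline W$. The class
$c_1(\cB)$ has type $(1,1)$, so it vanishes on
$\overline W\otimes\overline W$. By Lemma~\ref{lem:top},
$\Phi_*\omega\neq0$.

Since $\cE$ is connected and Calabi-Yau of dimension $2n$, every
non-zero element of $HH_{2n}(\cE)$ is an isomorphism
$S^{-1}[2n]\to\Id$. By~\eqref{eq:push} the isomorphism $\Phi_*\omega$
factors through $\Phi\Phi^R$. Thus each $R\in\cE$ is a summand of
$\Phi(\Phi^RR)$.
\end{proof}

\begin{theorem}
\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\cA\simeq\D(A,\alpha)$ for an abelian variety $A$ and some
$\alpha\in\Br(A)$.
\item[(b)] Some non-zero Hodge class is annihilated by an
$n$-dimensional subspace of $HH^1(\cA)$.
\item[(c)] The group $G$ contains an isotropic abelian subvariety of
dimension $n$.
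\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Then $\dim A=n$, and tensoring by line bundles embeds
$\hat A$ in $G$. The Mukai vector $v$ of the object corresponding to a
skyscraper sheaf is a Hodge class. It is non-zero, since it pairs
non-trivially with the class of a twisted vector bundle. The Poincar\'e
family takes the skyscraper sheaf at the origin to a constant family.
Hence $\rho(a)v=0$ for $a\in H_1(\hat A,\C)$, which gives (b).

Assume (b), with Hodge class $v$, and put
$U=\{a\in V:\rho(a)v=0\}$. Since $\rho(W)v\subset H_{-1}$ and
$\rho(\overline W)v\subset H_1$, the space $U$ is a Hodge substructure
of $V$. It is isotropic, because $q(a,a')v=0$ for $a,a'\in U$. So it
comes from an isotropic abelian subvariety of dimension
$\dim(U_\C\cap W)\geq n$. This dimension is at most $b/2\leq n$, which
gives (c).

Now assume (c). By the same inequality, $b=2n$. We prove (a) in six
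steps.

\vspace{2mm}
\noindent{\em Step 1: averaging.}
By Poincar\'e reducibility we may take $T=B\times B'$, where $B$ maps
onto the given isotropic subvariety. By Theorem~\ref{thm:cliff}, $\cC$
is trivial on $B\times B$, so $\cB$ is symmetric there. The line bundle
$L_s=\cB_{s,s}$ on $B$ then satisfies
\[ L_{s+t}\cong L_s\otimes L_t\otimes\cB_{s,t}^{2}. \]
Pulling $\cK$ back under multiplication by $2$ replaces $\cB$ by
$\cB^4$. After doing this, tensor $\cK$ by the pull-back of $L^2$ from
$B$. The new bundle $\cB$ is trivial on $B\times B$. We use this family
from now on, and put
\[ Q=\RG(B,\cK|_B)\in\cE. \]
The functor $Q$ acts on $H$ as $\int_B\kappa$, so $Q\neq0$ by
Lemma~\ref{lem:top}. The change of variables $(s,s')\mapsto(s,s+s')$ on
$B\times B$ gives
\begin{equation}
\label{eq:inv}
\cK|_B\,Q\cong\cO_B\boxtimes Q.
\end{equation}

\vspace{2mm}
\noindent{\em Step 2: two-sided averages.}
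Let $\psi:T\to\hat B$ send $t$ to $\cC|_{B\times t}$. It is surjective
because $q$ is non-degenerate, and hence smooth. Its kernel $N$ has
dimension $n$ and contains $B$. So $N$ is a finite disjoint union of
cosets $t_j+B$.

The push-forward of the Poincar\'e bundle to $\hat B$ is
$\cO_0[-n]$~\cite[\S13]{Mum}. By flat base change, the push-forward of
$\cC|_{B\times T}$ to $T$ is $\cO_N[-n]$. For $(s,t)\in B\times T$,
equations~\eqref{eq:mult} and~\eqref{eq:inv} give
\[ \cK_s\cK_tQ\cong\cC_{s,t}\otimes\cK_t\cK_sQ
\cong\cC_{s,t}\otimes\cK_tQ. \]
Pushing forward along $B$, we obtain
\[ Q\cK Q\cong\cO_N[-n]\otimes\cK Q\quad\mbox{in }\cE_T. \]
By the same two equations, the restriction of $\cK Q$ to $t_j+B$ is
$L_j\boxtimes\cK_{t_j}Q$ for a line bundle $L_j$. Therefore, for every
$M\in\D(T)$,
\begin{equation}
\label{eq:sandwich}
Q\,\Phi(M)\,Q\cong\bigoplus_j
\RG\bigl(t_j+B,M|_{t_j+B}\otimes L_j\bigr)[-n]\otimes\cK_{t_j}Q.
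\end{equation}

\vspace{2mm}
\noindent{\em Step 3: the object $F$.}
Choose $E\in\cA$ with $QE\neq0$, and put $R=[QE,E]$. Then
\[ QRQ\cong[Q^LQE,QE]. \]
This is non-zero, because its value on $E$ is
$\Hom^*(QE,QE)\otimes QE$. By Proposition~\ref{prop:gen}
and~\eqref{eq:sandwich}, it is a summand of a finite direct sum of
shifts of the functors $\cK_{t_j}Q$. Its indecomposable summands are
external products, by~(\ref{subsec:ks}). One of them is thus a summand
of a shift of some $\cK_{t_j}Q$. Composing with $\cK_{t_j}^{-1}$ and
shifting, we find indecomposable objects $D,F\in\cA$ such that $[D,F]$
is a summand of $Q$.

We claim that
\begin{equation}
\label{eq:fixed}
\cK|_B(\cO_B\boxtimes F)\cong\cO_B\boxtimes F.
\end{equation}
Indeed, $F$ is a summand of $QD$. By~\eqref{eq:inv} the left side is a
summand of $\cO_B\boxtimes QD$. By~(\ref{subsec:ks}) it has the form
$\cO_B\boxtimes F'$ for a summand $F'$ of $QD$. Restriction to
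$0\in B$ shows that $F'\cong F$.

\vspace{2mm}
\noindent{\em Step 4: the self-extensions of $F$.}
Use Grothendieck duality along $B$, then~\eqref{eq:fixed}, and then the
fact that $\cK|_B$ is an autoequivalence of $\cA_B$. For $E\in\cA$ this
gives natural isomorphisms
\begin{align*}
\Hom^*(QE,F)
&\cong\Hom^*\bigl(\cK|_B(\cO_B\boxtimes E),\cO_B\boxtimes F[n]\bigr)\\
&\cong\Hom^*\bigl(\cO_B\boxtimes E,\cO_B\boxtimes F[n]\bigr).
\end{align*}
Hence $Q^RF\cong H^*(B,\cO_B)\otimes F[n]$. On the other hand, Serre
duality in $\cA$ gives
\[ [D',F']^RF\cong\Hom^*(F',F)\otimes D'[n]. \]

Suppose that $\bigoplus_i[D_i,F_i]$ is a summand of $Q$, with all $D_i$
indecomposable. Then $\bigoplus_i\Hom^*(F_i,F)\otimes D_i$ is a summand
of $H^*(B,\cO_B)\otimes F$. By the Krull-Schmidt property, a direct sum
of suitable shifts of the spaces $\Hom^*(F_i,F)$ embeds in
$H^*(B,\cO_B)$ as a graded vector space. The latter has width $n$ and
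is one-dimensional in its extreme degrees. We conclude:
\begin{itemize}
\item[$(*)$] each non-zero space $\Hom^*(F_i,F)$ has width at most $n$;
at most one has width $n$, and that one is one-dimensional in its
extreme degrees.
\end{itemize}
The space $\Hom^*(F,F)$ is non-zero in degree $0$ and, by Serre
duality, in degree $n$. Applying $(*)$ to $[D,F]$ gives
\begin{equation}
\label{eq:point}
\Hom(F,F)=\C,\qquad\Ext^i(F,F)=0\quad\mbox{for }i\notin[0,n].
\end{equation}

\vspace{2mm}
\noindent{\em Step 5: orthogonality.}
For $t\in T$ put $F_t=\cK_tF$. We claim that
\begin{equation}
\label{eq:orth}
\Hom^*(F_t,F)\neq0\quad\Longrightarrow\quad F_t\cong F.
\end{equation}
By~\eqref{eq:mult} and~\eqref{eq:fixed}, the $B$-linear equivalence
$\cK|_B$ takes $\cO_B\boxtimes F_t$ to $\psi(t)\boxtimes F_t$. It
preserves relative Hom complexes over $B$, so
\[ \Hom^*(F_t,F)\otimes\cO_B\cong\Hom^*(F_t,F)\otimes\psi(t)^{-1}. \]
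Thus $\Hom^*(F_t,F)=0$ unless $t\in N$.

The spaces $\Hom^*(F_t,F)$ are the derived fibers of a perfect complex
on $T$. Its support $\Sigma$ lies in $N$, so it has codimension at
least $n$. A complex of vector bundles which is not exact, and whose
cohomology has support of codimension at least $n$, has length at least
$n$; see~\cite[\S5]{BM}. Apply this to a minimal free complex over the
local ring at $t$. It shows that $\Hom^*(F_t,F)$ has width at least $n$
for every $t\in\Sigma$.

Let $t\in\Sigma$. Since $\psi(t)$ is trivial,
$\cK_tQ\cK_t^{-1}\cong Q$. So $[\cK_tD,F_t]$ is an indecomposable
summand of $Q$. If it were not isomorphic to $[D,F]$, their direct sum
would be a summand of $Q$, contrary to $(*)$. Hence the two are
isomorphic, and evaluation on $D$ gives $F_t\cong F[k]$ for some $k$.
Then $F_{mt}\cong F[mk]$ for all $m\geq1$. The cohomology sheaves of
the objects $F_s$, $s\in T$, lie in a bounded range of degrees. So
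$k=0$, which proves~\eqref{eq:orth}.

\vspace{2mm}
\noindent{\em Step 6: the equivalence.}
By~\eqref{eq:orth}, $\Sigma$ is the stabilizer of $F$. It is a subgroup
with $B\subset\Sigma\subset N$, so $A=T/\Sigma$ is an abelian variety
of dimension $n$. By~\eqref{eq:point}, the family $F_t$ defines a
morphism from $T$ to the moduli space of~(\ref{subsec:group}) for $X$.
This morphism is $\Sigma$-invariant, by~\eqref{eq:mult}
and~\eqref{eq:fixed}, and so descends to $A$. Pulling back the gerbe
gives a twisted family on $A\times X$. It defines an integral functor
\[ \D(A,\alpha)\to\cA\subset\D(X) \]
for some $\alpha\in\Br(A)$, which sends skyscraper sheaves to the
objects $F_a$, $a\in A$.

We use the criterion of Bondal and Orlov~\cite{BO}, in its twisted
form~\cite[Theorem~3.2.1]{CalTh}. Such a functor is fully faithful if
$\Hom(F_a,F_a)=\C$, and $\Ext^i(F_a,F_{a'})=0$ whenever $a\neq a'$ or
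$i\notin[0,\dim A]$. These conditions follow from~\eqref{eq:point}
and~\eqref{eq:orth}. The image is then admissible in $\cA$. Its left
and right orthogonals coincide, since the Serre functor is a shift.
Thus the image is a direct factor of $\cA$. As $HH^0(\cA)=\C$, it is
all of $\cA$.
\end{proof}

\subsection{}
Without a suitable Hodge class, equality in Corollary~\ref{cor:free}
still has a geometric meaning.

\begin{corollary}
\label{cor:end}
We have $\dim HH^1(\cA)=2n$ if and only if
$\cA^{\mathrm{op}}\otimes\cA$ is the derived category of a twisted
abelian variety.
\end{corollary}

\begin{proof}
The space $HH^1(\cE)$ has dimension $2b$. If $\cE$ is the derived
category of a twisted abelian variety, this dimension is $4n$.

Conversely, let $b=2n$. The functors $R\mapsto\cK_tR\,\cK_{-t}$ give a
homomorphism from $T$ to the autoequivalence group of $\cE$. Its
differential $\xi\mapsto1\otimes\xi-\xi\otimes1$ is injective. The
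family is multiplicative up to the line bundle
$\cB_{s,t}\otimes\cB_{-t,-s}\cong\cB_{s,t}\otimes\cB_{t,s}$, which is
symmetric. The image is therefore isotropic of dimension $2n$, and
Theorem~\ref{thm:main} applies to $\cE$.
\end{proof}

\section{Categories of dimension two}
\label{sec:two}

We now take $n=2$ and assume that $HH_1(\cA)\neq0$. Since
$HH_1(\cA)\cong HH^1(\cA)$, this means that $b>0$.

\subsection{}
The Clifford action leaves few possibilities for the Hochschild
homology.

\begin{proposition}
\label{prop:list}
The sequence $(\dim H_2,\dots,\dim H_{-2})$ is one of
\[ (1,4,6,4,1),\qquad(1,2,2,2,1),\qquad(1,1,0,1,1). \]
In the last two cases no non-zero real class in $H_0$ has Mukai square
zero.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:free}, the Poincar\'e polynomial of $HH^*(\cA)$
is $(1+z)^br(z)$. The polynomial $r$ has constant term $1$ and no
linear term. By~\eqref{eq:frob} it is palindromic of degree $4-b$. This
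excludes $b=3$. For $b=4,2,1$ it gives $r=1$, $1+z^2$, $1+z^3$,
respectively.

If $b=1$, then $H_0=0$. Let $b=2$, choose a basis $\xi_1,\xi_2$ of $W$,
and put $w=\rho(\xi_1)\rho(\xi_2)\Omega$. This is a non-zero element of
$H_0$ killed by $\rho(W)$, and $\langle w,w\rangle=0$ by
Lemma~\ref{lem:adj}. The vectors $w$ and $\bar w$ are independent.
Otherwise $w$ would be killed by all of $\rho(V_\C)$, which is
impossible as $q\neq0$. By~(\ref{subsec:mukai}), the Mukai pairing is a
real non-degenerate symmetric form on the plane $H_0$. Its only
isotropic lines are therefore $\C w$ and $\C\bar w$, and neither is
real.
\end{proof}

\begin{theorem}
\label{thm:two}
Let $\cA$ be a Calabi-Yau category of dimension two with
$HH_1(\cA)\neq0$. Then $\cA$ is the derived category of a twisted
abelian surface if and only if it has a non-zero Hodge class $v$ with
$\langle v,v\rangle=0$.
\end{theorem}

\begin{proof}
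On a twisted abelian surface the class of a point has square zero.
Conversely, suppose that $v$ exists. By Proposition~\ref{prop:list},
$b=4$ and $\dim H=16$. So $H$ is the spinor module of the
eight-dimensional space $V_\C$, and $H_{\mathrm{ev}}$ is a half-spin
representation. By Lemma~\ref{lem:adj} the Mukai pairing is its
invariant quadratic form, which is unique up to a scalar.

In dimension eight, every non-zero half-spinor of square zero is
pure~\cite[Chapter~IV]{Che}. That is, its annihilator in $V_\C$ has
dimension four. The annihilator of $v$ is real, and it is the sum of
its intersections with $W$ and $\overline W$. So it meets $W$ in a
plane, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{}
\label{subsec:open}
We finish with what has not been proved. By
Proposition~\ref{prop:list} and Corollary~\ref{cor:end}, a Calabi-Yau
category of dimension two with $HH_1\neq0$ and $\dim HH_0\geq3$ has the
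Hochschild homology of an abelian surface. Its category of endofunctors
is then the derived category of a twisted abelian fourfold. We know no
example with $HH_1\neq0$ and $\dim HH_0\leq2$, but the Clifford action
alone does not exclude one.

\begin{question}
Can the sequences $(1,2,2,2,1)$ and $(1,1,0,1,1)$ occur in
Proposition~\ref{prop:list}?
\end{question}

When $HH_1=0$ the group $G$ is trivial, and there is nothing to average
over. The criterion of~(\ref{subsec:problem}) for arbitrary categories
of K3 type requires a different method.

\end{document}
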